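\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\caL}{\mathcal L}
\newcommand{\caC}{\mathcal C}
\newcommand{\caE}{\mathcal E}
\newcommand{\Tab}{\mathsf{Table}}
\newcommand{\Window}{\textsc{Window}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\title{Multiple-Choice Knapsack in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

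\begin{document}
\maketitle

\begin{abstract}
In \emph{Multiple-Choice Knapsack}, $N$ items are divided into classes, and exactly one item from each class must be packed. Let $w$ be the largest difference between two weights in one class. The special case of 0-1 Knapsack can be solved in $\tO(N+w^2)$ time (Jin 2023, Bringmann 2023), and Pawlewicz (2026) asked whether this can be matched for the multiple-choice problem. The best bound so far was $\tO(N+w^3)$ (Vaughn 2026), which followed $O(N+w^4)$ (Pawlewicz 2026) and $\tO(N+w^{3.5})$ (Zhou 2026).

We answer this question, and also speed up the convolution of many sequences:
\begin{itemize}
\item Multiple-Choice Knapsack has a randomized $O(N+w^2\polylog w)$-time algorithm.
\item The $(\min,+)$-convolution of $k$ sequences of length $w$ can be computed in randomized $\tO(kw^2)$ time. The previous bound was $\tO(kw^2\sqrt{\min\{k,w\}})$.
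\end{itemize}

We build on Jin's hinted dynamic programming, in which every table entry carries a short list of the items that may still extend it. The class constraints destroy the concavity behind that method, and we replace it with three ingredients:
\begin{enumerate}
\item A fine-grained proximity lemma, derived from the Kemperman--Scherk theorem, lets most tables keep only their cheapest entries.
\item Color-coding with low discrepancy makes the hints of different entries compete for few weights, which keeps the hints short.
\item A sampling version of witness propagation extends a solution from a few random classes to almost all classes.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \emph{Multiple-Choice Knapsack} (MCKP) consists of a capacity $t$ and $N$ items with integer weights and profits, divided into $n$ classes. A \emph{selection} takes exactly one item from each class. The goal is a selection of total weight at most $t$ and maximum total profit. We write $w$ for the largest difference between two weights in the same class. For nonnegative weights, $w$ is at most the maximum item weight $w_{\max}$.

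MCKP is a textbook generalization of 0-1 Knapsack \cite[Chapter 11]{KPP04}, which is the case where each class holds one item and a dummy. It is also the problem of optimizing an arbitrary separable function of integer variables under one linear constraint. The classical dynamic program (DP) takes $O(Nt)$ time. Since $t$ can be far larger than every single weight, one would like running times that depend only on $N$ and $w$.

For 0-1 Knapsack, the dependence on $w$ fell from $w^3$ \cite{PRW21} to $w^{2.4}$ \cite{CLMZ24}, and then to nearly $w^2$ in the independent works of Jin \cite{Jin24} and Bringmann \cite{Bri24}. All these algorithms use the fact that items of equal weight are taken in order of profit. This is false for MCKP, where a profitable item may be blocked by another item of its class. Pawlewicz \cite{Paw26} gave an $O(N+w^4)$-time algorithm for MCKP. Zhou \cite{Zho26a} obtained randomized $\tO(N+w^{3.5})$ time, and Vaughn \cite{Vau26} obtained randomized $\tO(N+w^2\min\{n,w\})$ time, which is still cubic in $w$.

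Pawlewicz noted that the additive-combinatorial tools for 0-1 Knapsack do not transfer to classes, and posed the problem of closing the gap:
\begin{center}
\emph{Main question: Is there an $\tO(N+w^2)$-time algorithm for Multiple-Choice Knapsack?}
\end{center}

\subsection{Our contribution}

We show that the answer is yes.

\begin{theorem}\label{thm:main}
MCKP can be solved by a randomized algorithm in $O(N+w^2\polylog w)$ time. If a feasible selection exists, the algorithm returns one, and it is optimal with probability at least $0.99$.
\end{theorem}

The running time holds for every outcome of the random choices. Error probability $\delta$ costs a factor $O(\log(1/\delta))$ in the second term. We have not optimized the exponent of the logarithm, which is large.

The same method handles all capacities at once. For 0-1 Knapsack, the corresponding bound is due to \cite{KP04,AT19}.

\begin{theorem}\label{thm:all}
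For MCKP with nonnegative weights, the best profit at each exact weight $0,1,\dots,t$ can be computed with high probability in $\tO(N+tw)$ time. In particular, the $(\min,+)$-convolution of $k$ integer sequences of length $w$ can be computed with high probability in $\tO(kw^2)$ time.
\end{theorem}

The previous bound for this convolution problem was $\tO(kw^2\sqrt{\min\{k,w\}})$ \cite{Zho26a}. Exchanging the roles of weights and profits gives one more consequence.

\begin{corollary}\label{cor:profit}
MCKP can be solved in randomized $\tO(N+p^2)$ time, where $p$ is the largest difference between two profits in one class.
\end{corollary}

\paragraph{Comparison with $(\min,+)$-convolution.}
The exponent $2$ in Theorem~\ref{thm:main} cannot be lowered without a truly subquadratic algorithm for $(\min,+)$-convolution \cite{CMWW19,KPS17}. Zhou \cite{Zho26a} proved a similar statement for the bound $kw^2$. Such convolution algorithms were recently found for polynomially bounded integers, following work of Alman and Vassilevska Williams, and they have led to subquadratic algorithms for Bounded Knapsack \cite{Zho26b,CMZ26b}. We therefore do not claim that our bounds are optimal. We use no fast convolution, and we do not obtain a subquadratic bound for MCKP.

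\subsection{Technical overview}

A standard reduction \cite{Paw26} leaves $O(w^2)$ items. Each has a weight in $[-w,w]$ and a nonnegative cost, and every class has a free item of weight zero. We need the cheapest selection $y$ of a given small total weight, and we may assume that $y$ is unique. Then on every set of classes, $y$ is the cheapest selection of its own weight.

\paragraph{Hinted dynamic programming.}
Jin's algorithm \cite{Jin24} runs in $O(\log w)$ phases. Each table entry carries a \emph{hint}, which lists the few weights that may still be added to it. The hints travel with the entries, as in the witness propagation of Deng, Mao, and Zhong \cite{DMZ23}. Fine-grained proximity \cite{CLMZ24} ensures that in every phase
\[
(\text{number of entries})\times(\text{length of a hint})=\tO(w^2).
\]
We keep this invariant, but need different hints. Ours consist of a guess for the whole of $y$ and a list of permitted corrections. At the start of a phase, some guess is wrong in at most $h$ classes and lists all the corrections that it needs. The phase halves $h$.

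\paragraph{Short hints from balanced partitions.}
Suppose there are $m$ guesses. Split the classes into $\tO(h)$ buckets, so that most errors are alone in their bucket. Also set aside a small random \emph{anchor} set of classes, which tells the guesses apart. A guess with one correction gives a partial selection on the anchor and one bucket. Among all partial selections of one weight, only the cheapest can be part of $y$. If the weights of interest lie in $[-W,W]$, then only $\tO(hW)$ corrections survive in total, or $\tO(hW/m)$ for an average guess.

A uniformly random partition gives $W\approx w^{3/2}$, which is too large when $m$ is small. We instead balance the partition for the $m$ guesses, using the self-balancing walk of Alweiss, Liu, and Sawhney \cite{ALS21}. This gives $W\approx w\sqrt m$. Guesses with many surviving corrections are postponed. There are at most $m/2$ of them, so the next round can use a better balanced partition.

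\paragraph{Small tables from fine-grained proximity.}
Take a random set containing about a $1/h$ fraction of the classes. We show that usually only $\tO(W/h)$ relevant weights can be attained on this set as cheaply as $y$ attains its own weight. Otherwise, cheap alternatives on many such sets could be combined to improve $y$. So a table for such a set needs only $\tO(W/h)$ entries. The product of the two bounds is
\[
\frac Wh\cdot\frac{hW}m=\frac{W^2}m\approx w^2,\qquad\text{for every $h$ and $m$.}
\]

\paragraph{Witness propagation by sampling.}
It remains to turn small tables into better guesses. Fix a random sample $S_0$ of the classes, and split the rest into blocks $S_1,\dots,S_q$ of the same size. We compute a table for $S_0$ and one for each $S_0\cup S_j$. For every entry of the first table, we look up an entry of the $j$-th table that agrees with it on $S_0$, and copy its choices on $S_j$. The $j$-th table does not depend on which half of its classes is the sample. So an entry that agrees with $y$ on $S_0$ is also nearly right on $S_j$, by the Occam's razor argument from learning theory \cite{BEHW87}.

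\subsection{Further related works}

Proximity arguments for knapsack problems go back to \cite{EW20,PRW21}. Our buckets are a form of color-coding, as used for Subset Sum by Bringmann \cite{Bri17}. Random orders and partitions were used to narrow knapsack tables in \cite{BC23,HX24}, and for MCKP in \cite{Zho26a,Vau26}. Chen, Mao, and Zhang \cite{CMZ26a,CMZ26b} recently gave fast algorithms for bounded integer programs with a fixed number of constraints. These do not cover MCKP, which has one constraint for every class.

\subsection{Open problems}

\begin{itemize}
\item Can fast $(\min,+)$-convolution give $\tO(N+w^{2-\varepsilon})$ time for MCKP? Our tables are sparse, and the discrepancy bound $\sqrt m$ leaves no slack in the product above.
\item Can Theorem~\ref{thm:main} be derandomized?
\end{itemize}

\subsection*{Paper organization}
Section~\ref{sec:prelim} sets up notation and the standard reductions. Section~\ref{sec:alg} gives the outer algorithm, assuming a subroutine that performs one round. Section~\ref{sec:round} constructs this subroutine. Appendix~\ref{app} contains the remaining proofs.

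\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

We write $[n]=\{1,\dots,n\}$, and $\tO(\cdot)$ hides polylogarithmic factors. We use a word RAM with random bits, in which a word can hold $N$, $w$, or any input number. By increasing $w$, we assume that $w\ge2$ is a power of two. The weight and profit of a selection $x$ are $\wt(x)$ and $\pr(x)$.

Most of the paper concerns the following problem.

\begin{prob}[\Window]
For each class $i\in[n]$ we are given a set $D_i\subseteq[-w,w]\cap\Z$ of \emph{shifts}, with $0\in D_i$, and costs $c_i\colon D_i\to\Z_{\ge0}$, with $c_i(0)=0$. An \emph{assignment on} $V\subseteq[n]$ is a vector $x\in\prod_{i\in V}D_i$. Its \emph{sum} and \emph{cost} are
\[
\sigma(x)=\sum_{i\in V}x_i,\qquad c(x)=\sum_{i\in V}c_i(x_i).
\]
For every attainable $T\in[-w,w]$, find a cheapest assignment on $[n]$ with sum $T$.
\end{prob}

Assignments are on $[n]$ unless we say otherwise. We write $x|_V$ for the restriction of $x$ to $V$, and $\dist(x,x')$ for the number of classes in which $x$ and $x'$ differ. An \emph{option} is a pair $(i,d)$ with $d\in D_i$. It is \emph{nonzero} if $d\ne0$.

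\subsection{Greedy selection and proximity}

A selection $g$ is \emph{greedy with multiplier $\lambda$} if it maximizes $\pr-\lambda\wt$. It defines a \Window{} instance as follows. Consider an item whose weight exceeds that of the item of $g$ in its class by $d\in[-w,w]$. It gets shift $d$, and its cost is $\lambda d$ plus the profit lost by switching to it. This cost is nonnegative. Within a class we keep only the best item of each shift. Identifying selections with assignments, we have
\begin{equation}\label{eq:profit}
\wt(x)=\wt(g)+\sigma(x),\qquad \pr(x)=\pr(g)+\lambda\sigma(x)-c(x).
\end{equation}
Our multipliers are slopes between two items of a class. Their denominators are at most $w$, and we scale the costs to integers before solving the instance.

The linear-time algorithms for the linear relaxation of MCKP give the following.

\begin{lemma}[\cite{Dye84,Zem84}]\label{lem:greedy}
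Suppose that some selection is feasible, but no selection of maximum profit is. In $O(N)$ time we can find such a slope $\lambda>0$ and greedy selections $g,g'$ with multiplier $\lambda$, which differ in one class and satisfy $\wt(g)\le t<\wt(g')$.
\end{lemma}

The next lemma is also known \cite{PRW21,Paw26}. We include its short proof.

\begin{lemma}[Proximity]\label{lem:kernel}
Let $T\in[-w,w]$ be attainable.
\begin{enumerate}
\item If $\sigma(x)=T$ and no nonempty set of nonzero entries of $x$ sums to zero, then $x$ has fewer than $2w$ nonzero entries.
\item Keep only the $2w$ cheapest options of each nonzero shift. Then the optimal cost for $T$ does not change, and at most $4w^2$ nonzero options remain.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let $T\ge0$. Add up the nonzero entries, taking a positive one when the partial sum is at most $0$ and a negative one otherwise. If the required sign runs out, the remaining entries move the sum monotonically to $T$. All partial sums, including the initial $0$, are distinct and lie in $(-w,w]$. This proves the first claim.

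An optimal $x$ with the fewest nonzero entries satisfies the first claim, because setting entries to zero never increases the cost. If $x$ uses a discarded option $(i,d)$, then one of the $2w$ kept options $(j,d)$ has $x_j=0$. Move the shift from class $i$ to class $j$, and repeat.
\end{proof}

\subsection{The optimum and its partial solutions}\label{sec:iso}

Consider a \Window{} instance with at most $4w^2$ nonzero options. After dropping classes with no nonzero option, $n\le4w^2$. Fix an attainable $T\in[-w,w]$. It is used only in the analysis.

We break ties by isolation \cite{MVV87}. Multiply all costs by $800w^3$, and add an independent uniform integer from $[400w^2]$ to the cost of each nonzero option. Some old optimum has fewer than $2w$ nonzero entries, so its total perturbation is below $800w^3$. Hence every new optimum is an old optimum. Once the other perturbations are fixed, at most one value of an option's perturbation allows both an optimum that uses it and one that does not. So the new optimum is unique with probability at least $0.99$.

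We condition on this event and call the optimum $y$. All nonzero options now have positive cost, so $y$ has fewer than $2w$ nonzero entries by Lemma~\ref{lem:kernel}. For every $V\subseteq[n]$ and every assignment $x$ on $V$,
\begin{equation}\label{eq:sub}
\sigma(x)=\sigma(y|_V)\ \text{ and }\ x\ne y|_V\quad\Longrightarrow\quad c(x)>c(y|_V).
\end{equation}
Indeed, otherwise we could substitute $x$ into $y$.

\section{Algorithm for Multiple-Choice Knapsack}\label{sec:alg}

\subsection{Reduction to \Window}

Our main technical result is the following.

\begin{theorem}\label{thm:window}
A \Window{} instance with at most $4w^2$ nonzero options can be solved in $\tO(w^2)\cdot\log(1/\delta)$ time, with error probability $\delta\le1/2$. Every returned assignment is valid and has the stated sum.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:window}]
In $O(N)$ time we handle the cases where no selection is feasible or a selection of maximum profit is feasible. Otherwise take $g$ from Lemma~\ref{lem:greedy}. By \eqref{eq:profit} and $\lambda>0$, every selection lighter than $g$ has smaller profit than $g$. So an optimal selection has sum in $[0,t-\wt(g)]\subseteq[0,w]$.

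Build the \Window{} instance of $g$ and reduce it by Lemma~\ref{lem:kernel}. This takes $O(N+w)$ time, by bucketing the options by shift and using linear-time selection. Apply Theorem~\ref{thm:window}, and return the best feasible selection among $g$ and the results.
\end{proof}

Theorem~\ref{thm:all} and Corollary~\ref{cor:profit} are derived in Appendix~\ref{app:cor}.

\subsection{Solving \Window{} via hints}\label{sec:hints}

Let $\ell$ be the least power of two that is at least $C\log_2w$, for a large constant $C$. From now on $\tO(\cdot)$ hides powers of $\ell$. All constants in $O(\cdot)$ and all exponents are independent of $C$. We can therefore assume that $\ell$ exceeds any constant that we need, and that each of our bounds of the form $(w\ell)^{O(1)}$ is at most $e^{\ell/2}$. A probability is \emph{negligible} if it is $O(e^{-\ell/2})$. In particular, a union of $(w\ell)^{O(1)}$ events of probability at most $2e^{-\ell}$ is negligible.

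\begin{definition}[Hints]
A \emph{hint} is a pair $(b,A)$ of an assignment $b$, called its \emph{base}, and a set $A$ of options. It is \emph{$h$-good} if $\dist(b,y)\le h$ and $(i,y_i)\in A$ whenever $b_i\ne y_i$. The \emph{$h$-size} of a list $\caL$ of hints is $\sum_{(b,A)\in\caL}(|A|+h)$.
\end{definition}

The algorithm runs in \emph{phases} $h=2w,w,w/2,\dots$. The first phase with $h\le\ell^{10}$ is the \emph{last phase}. Phase $h$ receives a list $\caL$ of $h$-size at most $\ell^{105}w^2$, and we put
\[
P=h\ell^3.
\]
The first list has one hint, consisting of the zero assignment and all nonzero options. This hint is $2w$-good.

A phase consists of \emph{rounds} $m=w,w/2,\dots,1$, all working on the same list $\caL$. Round $m$ also receives a set $\caC$ of at most $m$ bases from $\caL$, called \emph{centers}. The first round has $\caC=\varnothing$, and each round supplies the centers for the next. A round is \emph{calibrated} if it is the first of its phase, or if some center is within distance $2\ell P$ of $y$. The new hints from all rounds form the list of the next phase.

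\begin{lemma}[One round]\label{lem:round}
Round $m$ of phase $h$ can be implemented in $\tO(w^2)$ time with the following output.
\begin{itemize}
\item It outputs a set $\caC'$ of fewer than $m/2$ bases from $\caL$.
\item Before the last phase, it outputs new hints of total $(h/2)$-size at most $\ell^{104}w^2$. Each new base is obtained from a base of $\caL$ by at most $24\ell P$ changes.
\item In the last phase, it outputs at most one assignment for each sum in $[-w,w]$.
\end{itemize}
Suppose that $\caL$ contains an $h$-good hint and the round is calibrated. Then with probability $1-O(\ell^{-3})$, either $\caC'$ contains a base within distance $2\ell P$ of $y$, or the round \emph{succeeds}. This means that it outputs an $(h/2)$-good hint or, in the last phase, $y$ itself.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:window} assuming Lemma~\ref{lem:round}]
There are at most $\ell$ phases, each with at most $\ell$ rounds. So the size bound passes from each phase to the next, and the total time is $\tO(w^2)$.

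Except with probability $\ell^2\cdot O(\ell^{-3})\le0.01$, the conclusion of Lemma~\ref{lem:round} holds in every round that satisfies its assumptions. Consider a phase whose list has an $h$-good hint. Its rounds are calibrated until one succeeds. The round $m=1$ has $\caC'=\varnothing$, so some round does succeed. By induction, the last phase outputs $y$.

Including the isolation step, we find an optimum for $T$ with probability at least $0.98$. The algorithm does not use $T$. We repeat it $O(\log(w/\delta))$ times with fresh perturbations, and keep for each sum the assignment of least original cost. A union bound over $T$ finishes the proof.
\end{proof}

\section{Algorithm for one round}\label{sec:round}

This section proves Lemma~\ref{lem:round}. We use the parameters
\[
\gamma=\ell^{18},\qquad W=\ell^{35}w\lceil\sqrt m\rceil,\qquad a=6\ell P\gamma W/m.
\]
Before the last phase, we also use
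\[
r=\ell^6,\qquad k=P/\ell^{13},\qquad\rho=1+\lfloor6W/k\rfloor.
\]
Here $k$ is a positive integer and $\rho\le7W/k$. Note that $W\le W^2/m\le4\ell^{70}w^2$.

\subsection{Fine-grained proximity}

For $V\subseteq[n]$, let $\mu(V)=\sum_{i\in V}|y_i|$ and $\beta(V)=\min\{W,\mu(V)\}$. Define
\[
Z(V)=\bigl\{\sigma(x)-\sigma(y|_V): x\text{ is an assignment on }V,\ c(x)\le c(y|_V)\bigr\}\cap[-\beta(V),\beta(V)].
\]
These are the small changes of the sum that can be made inside $V$ at no extra cost. We have $0\in Z(V)$. Also $Z(V')\subseteq Z(V)$ for $V'\subseteq V$, since an assignment on $V'$ can be extended by $y$.

We show that $Z(V)$ is small for most sets in any disjoint family. The tool is a classical theorem.

\begin{theorem}[Kemperman--Scherk \cite{Sch55,Kem56}]\label{thm:ks}
Let $X,Y$ be finite subsets of an abelian group, both containing $0$. If $u+v=0$ with $u\in X$ and $v\in Y$ forces $u=v=0$, then $|X+Y|\ge|X|+|Y|-1$.
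\end{theorem}

\begin{lemma}\label{lem:prox}
In any family of pairwise disjoint sets of classes, fewer than $16k$ sets $V$ have $|Z(V)|>1+6W/k$.
\end{lemma}
\begin{proof}
Suppose that $V_1,\dots,V_{16k}$ are such sets, in nondecreasing order of $\mu(V_j)$. Put $\mu=\mu([n])$. Then $\sum_{j\le k}\mu(V_j)\le\mu/16$. If $\mu\le16W$, then $\mu(V_1)\le W/k$, so $|Z(V_1)|\le1+2W/k$, a contradiction. Hence $\mu>16W$.

The sets $Z(V_1),\dots,Z(V_k)$ have more than $6W$ nonzero elements in total. After negating all shifts if necessary, more than $3W$ of these are positive. So the sets $X_j=Z(V_j)\cap[0,\infty)$ satisfy $\sum_{j\le k}(|X_j|-1)>3W$.

\emph{Batches.} Divide $V_1,\dots,V_k$ into consecutive batches, closing a batch as soon as its values $\beta(V_j)$ sum to at least $W$. The number $f$ of batches is at most $1+\mu/(16W)$. Let $Y_j$ be the sumset of the sets $X_i$ in batch $j$. Then $0\in Y_j\subseteq[0,2W]$. Since $|X+Y|\ge|X|+|Y|-1$ for nonempty finite sets of integers,
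\begin{equation}\label{eq:batches}
\sum_{j\le f}(|Y_j|-1)>3W.
\end{equation}

\emph{Moduli.} The positive entries of $y$ sum to at least $(\mu-w)/2>15\mu/32$. Those outside $V_1\cup\dots\cup V_k$ sum to more than $13\mu/32$. This exceeds $3Wf$, because $3Wf\le3W+3\mu/16<12\mu/32$. Each entry is at most $w\le W$. So we can greedily form disjoint sets $F_1,\dots,F_f$ of these entries, each with sum in $(2W,3W]$. Order them so that their sums satisfy $n_1\le\dots\le n_f$. Setting the entries of $F_j$ to zero decreases the sum of $y$ by $n_j$ and strictly decreases its cost.

\emph{Growth.} Let $R_0=\{0\}$ and $R_j=\{(u+v)\bmod n_j: u\in R_{j-1},\,v\in Y_j\}\subseteq[0,n_j)$. As the moduli are nondecreasing, both $R_{j-1}$ and $Y_j$ lie in $[0,n_j)$. So each element of $R_j$ equals $u+v$ or $u+v-n_j$. By induction, for each $u\in R_j$ we can increase the sum of $y$ by $u$ at no extra cost, changing only the first $j$ batches and $F_1,\dots,F_j$.

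Suppose that $u+v\equiv0\pmod{n_j}$ for some $(u,v)\in R_{j-1}\times Y_j$ other than $(0,0)$. Then $u+v=n_j$. Make the changes for $u$ and $v$, and set $F_j$ to zero. These three changes affect disjoint classes. Together they preserve the sum and decrease the cost, which is impossible.

Theorem~\ref{thm:ks} in $\Z/n_j\Z$ therefore gives $|R_j|\ge|R_{j-1}|+|Y_j|-1$. By \eqref{eq:batches}, $|R_f|>3W\ge n_f$, a contradiction.
\end{proof}

\subsection{Helper lemmas}

The following two lemmas are proved in Appendix~\ref{app}. The first adapts the self-balancing walk \cite{ALS21}.

\begin{lemma}[Balanced partition]\label{lem:part}
Let $V\subseteq[n]$, let $Q=\tO(w)$ be a power of two, and let $\caC$ be a set of at most $m$ assignments. There is a random partition $V_1,\dots,V_Q$ of $V$, with empty sets allowed, that has these properties.
\begin{enumerate}
\item The classes are placed one at a time. Conditioned on the earlier placements, a class goes to any given set with probability between $1/(2Q)$ and $2/Q$. If $\caC=\varnothing$, the placements are independent and uniform.
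\item Except with negligible probability, all $z\in\caC$ and $j\in[Q]$ satisfy
\begin{equation}\label{eq:bal}
\bigl|\sigma(z|_{V_j})-\sigma(z|_V)/Q\bigr|\le4\ell^2w\sqrt m.
\end{equation}
\end{enumerate}
It can be sampled in $\tO(|V|+Qm+e)$ time, where $e$ is the total number of nonzero entries that the members of $\caC$ have in $V$.
\end{lemma}

The list $\caL$ may be too long to write out all its bases. Each base, however, comes from a base of the previous phase by $\tO(h)$ changes. As $h$ decreases geometrically, every base has $\tO(w)$ nonzero entries.

\begin{lemma}[Storing the bases]\label{lem:store}
The bases can be stored with $\tO(1)$ time per change, so that in phase $h$ we can do the following.
\begin{enumerate}
\item Read an entry of a base in $\tO(1)$ time.
\item For $K\ge1$, list the classes where two bases differ, or report that there are more than $K$, in $\tO(K)$ time.
\item Given a partition of $[n]$ into $\tO(h)$ sets, compute the sum and cost of every base on every set in $\tO(w^2)$ total time.
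\end{enumerate}
\end{lemma}

In particular, comparing the centers with the zero assignment lists all their nonzero entries in $\tO(mw)\le\tO(w^2)$ time.

\subsection{Merging and pruning the hints}

\paragraph{Step 1: partition.}
Apply Lemma~\ref{lem:part} with the centers $\caC$ to split $[n]$ into $P$ \emph{parts}. Choose one part $H$ uniformly at random as the \emph{anchor}.

\paragraph{Step 2: merge.}
Collect the hints of $\caL$ according to the sum of their base on $H$. In each collection, keep only the hints whose base has minimum cost on $H$, and let $b$ be one of their bases. Discard the hints whose base is at distance more than $4\ell P$ from $b$. Let $A$ be the union, over the remaining hints $(b',A')$, of
\[
A'\cup\{(i,b'_i):b'_i\ne b_i\},
\]
with all options of the form $(i,b_i)$ removed. We call $(b,A)$ a \emph{group}. Different groups have different sums on $H$.

\paragraph{Step 3: prune.}
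Apply Lemma~\ref{lem:part} with the centers $\caC$ to split every part other than $H$ into $\gamma$ \emph{buckets}. Do this $\ell$ times independently, obtaining $\ell$ \emph{refinements}.

Consider a bucket $B$ of any refinement. Each group $(b,A)$ and each option $(i,d)\in A$ with $i\in B$ define a \emph{candidate}: the assignment $b|_{H\cup B}$ with entry $i$ changed to $d$. For every sum in $[-W,W]$, keep one cheapest candidate over all groups. The \emph{pruned set} $A^*$ of a group consists of its options that gave a kept candidate in at least one bucket.

A group is \emph{heavy} if $|A^*|>a$, and \emph{light} otherwise. The output $\caC'$ is the set of bases of the heavy groups.

\begin{lemma}\label{lem:prune}
Steps 1--3 take $\tO(w^2)$ time, and fewer than $m/2$ groups are heavy. If $\caL$ contains an $h$-good hint and the round is calibrated, then the following hold with probability $1-O(\ell^{-3})$.
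\begin{enumerate}
\item[(i)] Every part and every bucket $V$ satisfies $|\sigma(y|_V)|\le\ell^3w\sqrt m$.
\item[(ii)] Some group $(b,A)$, the \emph{true group}, has $b|_H=y|_H$ and $\dist(b,y)\le2\ell P$. Each part contains at most $24\ell$ \emph{errors}, that is, classes $i$ with $b_i\ne y_i$.
\item[(iii)] The pruned set of the true group contains $(i,y_i)$ for every error $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $\tO(w^2/h)$ hints, and Step 2 adds at most $4\ell P=\tO(h)$ options for each. So the groups have $\tO(w^2)$ options in total, and each option gives at most $\ell$ candidates. The time bound follows from Lemmas~\ref{lem:part} and~\ref{lem:store}. There are fewer than $\ell P\gamma$ buckets, and each keeps at most $3W$ candidates. Hence $\sum|A^*|<3\ell P\gamma W=am/2$, which bounds the number of heavy groups.

Call a base of $\caL$ \emph{near} if it is within distance $2\ell P$ of $y$, and \emph{far} otherwise. We use the first property in Lemma~\ref{lem:part}. A near base differs from $y$ in at least $24\ell$ classes of a given part with probability at most
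\[
\binom{2\ell P}{24\ell}(2/P)^{24\ell}\le(e/6)^{24\ell}\le e^{-\ell}.
\]
A far base agrees with $y$ on a given part with probability at most $(1-\frac1{2P})^{2\ell P}\le e^{-\ell}$. Except with negligible probability, neither happens for any base and any part. We assume this below.

\emph{Proof of (i).} If the round is not the first, let $z$ be a near center. In the first round, let $z=y$. There the partitions are uniform and $m=w$, and $y$ has fewer than $2w$ nonzero entries. So Hoeffding's inequality gives \eqref{eq:bal} for $z=y$, except with negligible probability.

In both cases $|\sigma(z)|\le w+2w\cdot2\ell P\le5\ell wP$. Applying \eqref{eq:bal} twice, the sum of $z$ on any part or bucket has absolute value at most $5\ell w+8\ell^2w\sqrt m$. Passing from $z$ to $y$ changes such a sum by at most $48\ell w$. This gives (i).

\emph{Proof of (ii).} Fix an $h$-good hint $(b^\circ,A^\circ)$. Its base differs from $y$ in at most $h$ parts, so $b^\circ|_H=y|_H$ with probability at least $1-h/P=1-\ell^{-3}$. Assume this. By \eqref{eq:sub}, the hints of minimum cost in its collection are exactly those that agree with $y$ on $H$. Their bases are all near, so the chosen base $b$ satisfies (ii).

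\emph{Proof of (iii).} Both $b$ and $b^\circ$ are near, so $(b^\circ,A^\circ)$ is not discarded. Let $i$ be an error. If $b^\circ_i\ne y_i$, then $(i,y_i)\in A^\circ$. Otherwise $y_i=b^\circ_i\ne b_i$. In both cases $(i,y_i)\in A$.

The errors are fixed before the refinements are drawn. In one refinement, two given errors share a bucket with probability at most $2/\gamma$. So $i$ shares its bucket with another error with probability at most $48\ell/\gamma\le1/e$. Except with negligible probability, every error $i$ is therefore the only error in its bucket $B$ in some refinement.

The candidate for $(i,y_i)$ in this bucket equals $y|_{H\cup B}$. Its sum lies in $[-W,W]$ by (i). No other group or option gives the same assignment, so it is kept by \eqref{eq:sub}.
\end{proof}

\subsection{Hinted tables}

From now on we use only the light groups and the first refinement. Before the last phase, a part is \emph{crowded} for a group if it contains the classes of more than $a/k$ options from $A^*$. A light group has at most $k$ crowded parts. In the last phase, no part counts as crowded.

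Let $U$ be a set of at most $\ell^{13}$ parts other than $H$. We also write $U$ for their union. We define a set $\Tab(U)$ of assignments on $H\cup U$ by dynamic programming.

Start with the entries $b|_H$ of the light groups, and trim this table as described below. Then process the buckets in $U$, following one fixed order of all buckets. At bucket $B$, extend each entry, say of the group with base $b$ and pruned set $A^*$, in the following ways:
\begin{itemize}
\item by $b|_B$;
\item by $b|_B$ with one entry changed according to an option in $A^*$, unless $B$ lies in a part that is crowded for this group.
\end{itemize}
Trim again after each bucket.

To \emph{trim} a table, keep one cheapest entry for each sum in $[-W,W]$, and delete all other entries. Before the last phase, we trim further. Divide the sums into the \emph{ranges} $\{0\}$, $[2^j,2^{j+1})$ and $(-2^{j+1},-2^j]$ for $j\ge0$, and keep only the $\rho$ cheapest entries in each range. At most $\ell$ ranges meet $[-W,W]$, so at most $\ell\rho$ entries remain. Ties are broken by a fixed rule. Thus, after Step 3, $\Tab(U)$ depends only on the set $U$.

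An entry is stored in $\tO(1)$ words, as its group, sum, cost, and list of changes. The trimmed starting table is computed once, and each $A^*$ is sorted by bucket. Only $\tO(1)$ buckets are then processed for each $U$. Hence $\Tab(U)$ takes time
\begin{equation}\label{eq:time}
\begin{cases}
\tO\bigl(\rho\,(1+a/k)\bigr)=\tO\bigl(W^2/(mP)\bigr)=\tO(w^2/P)&\text{before the last phase,}\\
\tO\bigl(W(1+a)\bigr)=\tO(W^2/m)=\tO(w^2)&\text{in the last phase.}
\end{cases}
\end{equation}
The second line uses $P\le\ell^{13}$.

\begin{lemma}\label{lem:table}
Assume (i)--(iii) of Lemma~\ref{lem:prune}, and that the true group is light. Then $y|_{H\cup U}\in\Tab(U)$, provided that:
\begin{enumerate}
\item[(T1)] no bucket in $U$ contains two errors;
\item[(T2)] no part in $U$ is crowded for the true group;
\item[(T3)] this is the last phase, or $|Z(H\cup U)|\le\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
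Let $V$ be the union of $H$ and the buckets processed so far. We show by induction that $y|_V$ is in the table. It is generated at the start by (ii), and at each bucket by (iii), (T1) and (T2).

The set $V$ consists of the anchor and at most $\ell^{13}\gamma=\ell^{31}$ buckets. So $u=\sigma(y|_V)$ satisfies $|u|\le W$ by (i). By \eqref{eq:sub}, $y|_V$ is the entry kept for the sum $u$.

For the further trimming, consider an entry that costs at most $c(y|_V)$ and whose sum $u'$ is in the same range as $u$. Then $|u'-u|\le|u|\le\beta(V)$. Hence $u'-u\in Z(V)\subseteq Z(H\cup U)$. By (T3) there are at most $\rho$ such entries, including $y|_V$. So $y|_V$ is kept.
\end{proof}

\subsection{Witness propagation}

\paragraph{Step 4 in the last phase.}
Let $U$ consist of all parts other than $H$. Output the entries of $\Tab(U)$ with sums in $[-w,w]$.

\paragraph{Step 4 before the last phase.}
Put the $P-1$ parts other than $H$ in uniformly random order. Cut them into \emph{blocks} $S_0,S_1,\dots,S_q$ of $r$ parts each, where $q=P/r-2$. This leaves $r-1$ parts over. Compute $\Tab(S_0)$, and $\Tab(S_0\cup S_j)$ for each $j\in[q]$. An entry is \emph{sparse} if it has at most $24\ell$ changes in every part.

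Each sparse entry $x\in\Tab(S_0)$ yields one new hint. Let $b$ and $A^*$ be the base and pruned set of its group. Define the new base $\hat b$ as follows.
\begin{itemize}
\item On $H\cup S_0$, it equals $x$.
\item For $j\in[q]$, look for a sparse entry of $\Tab(S_0\cup S_j)$ that agrees with $x$ on $H\cup S_0$. If there is one, choose any such entry and copy its values on $S_j$.
\item Everywhere else, $\hat b$ equals $b$.
\end{itemize}
Output the hint
\[
\bigl(\hat b,\ A^*\cup\{(i,b_i):\hat b_i\ne b_i\}\bigr).
\]

\begin{proof}[Proof of Lemma~\ref{lem:round}]
\emph{Time and size.} The tables take $\tO(w^2)$ time by \eqref{eq:time}. In the last phase, each of the $O(w)$ outputs can be written down in $\tO(w)$ time.

Before the last phase, entries that agree on $H$ belong to the same group. So $\hat b$ differs from $b$ in at most $24\ell P$ classes. After sorting the tables by group and by the changes in $S_0$, all lookups take $\tO(\rho q)=\tO(W)$ time. There are at most $\ell\rho$ new hints, and their $(h/2)$-size is at most
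\[
\ell\rho\,(a+25\ell P)\le7\ell^{14}W\Bigl(\frac{6\ell\gamma W}m+25\ell\Bigr)\le217\,\ell^{33}\,\frac{W^2}m\le\ell^{104}w^2.
\]
They can be written down in $\tO(w^2)$ time.

\emph{Correctness.} By Lemma~\ref{lem:prune}, (i)--(iii) hold with probability $1-O(\ell^{-3})$. If they hold and the true group is heavy, then $\caC'$ contains a base within distance $2\ell P$ of $y$. Let $\caE$ be the event that they hold and the true group is light. It remains to show that, with probability $1-O(\ell^{-3})$, either $\caE$ fails or the round succeeds.

Property (ii) is determined by Steps 1 and 2. Given these steps and (ii), a fixed part has two errors in one bucket with probability at most
\begin{equation}\label{eq:coll}
\binom{24\ell}2\cdot\frac2\gamma=O(\ell^{-16}).
\end{equation}
In the last phase $P\le\ell^{13}$, so (T1) fails with probability $O(\ell^{-3})$. Conditions (T2) and (T3) are automatic. Lemma~\ref{lem:table} then shows that $y$ is output.

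Now consider an earlier phase. Call $j\in[q]$ \emph{regular} if $U_j=S_0\cup S_j$ satisfies (T1)--(T3) and also the following.
\begin{enumerate}
\item[(T4)] Every entry of $\Tab(U_j)$ that agrees with $y$ on $H\cup S_0$ differs from $y$ in fewer than $2\ell$ parts.
\end{enumerate}
We bound the probability that $\caE$ holds and each condition fails.

For (T1), it is $2r\cdot O(\ell^{-16})=O(\ell^{-10})$ by \eqref{eq:coll}.

For (T2), condition on Steps 1--3. At most $k$ parts are crowded for the true group, and $U_j$ is a uniformly random set of $2r$ parts other than $H$. The probability is at most $2rk/(P-1)=O(\ell^{-7})$.

For (T3), condition only on the partition into parts. Then $H\cup U_j$ is a uniformly random set of $2r+1$ parts. It is distributed as a random member of a random family of $\lfloor P/(2r+1)\rfloor$ disjoint such sets. By Lemma~\ref{lem:prox}, fewer than $16k$ members of any such family violate (T3). The probability is $O(rk/P)=O(\ell^{-7})$.

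For (T4), condition on Steps 1--3 and on the set $U_j$. This fixes $\Tab(U_j)$, while $S_0$ is a uniformly random half of the parts in $U_j$. If an entry differs from $y$ in at least $2\ell$ of these parts, then $S_0$ avoids them all with probability at most $2^{-2\ell}$. There are at most $3W$ entries, so the probability is negligible.

Thus, for each $j$, the probability that $\caE$ holds and $j$ is not regular is $O(\ell^{-7})$. We have $q<h/\ell^3$. By Markov's inequality, with probability $1-O(\ell^{-3})$, either $\caE$ fails or at most $h/(200\ell^7)$ indices are not regular. Assume that $\caE$ and this bound both hold.

Since $q=h/\ell^3-2>h/(200\ell^7)$, some index is regular. Conditions (T1)--(T3) pass from its $U_j$ to $S_0$. So $x=y|_{H\cup S_0}$ is in $\Tab(S_0)$ by Lemma~\ref{lem:table}, and it is sparse by (ii). Consider the base $\hat b$ built from $x$. It agrees with $y$ on $H\cup S_0$. In every part, both $\hat b$ and $y$ differ from $b$ in at most $24\ell$ classes, so they differ from each other in at most $48\ell$.

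If $j$ is regular, then $y|_{H\cup U_j}$ is a sparse entry of $\Tab(U_j)$, so the lookup for $j$ finds some entry. By (T4), $\hat b$ then differs from $y$ in at most $2\ell\cdot48\ell$ classes of $S_j$. Adding the other blocks and the leftover parts, and using $h>\ell^{10}$, we get
\[
\dist(\hat b,y)\le96\ell^2q+48\ell r\cdot\frac h{200\ell^7}+24\ell r\le\frac{96h}\ell+0.24h+\frac{24h}{\ell^3}\le\frac h2.
\]

Finally, let $\hat b_i\ne y_i$. If $b_i\ne y_i$, then $(i,y_i)\in A^*$ by (iii). Otherwise $(i,y_i)=(i,b_i)$ and $\hat b_i\ne b_i$, so this option was added to the hint. The new hint is therefore $(h/2)$-good.
\end{proof}

\appendix

\section{Omitted proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:part}}

We run the walk of \cite{ALS21} at every internal node of a binary tree. We give the analysis because we also need its coins to be nearly fair.

Associate with class $i$ the vector $v_i=(z_i/(w\sqrt m))_{z\in\caC}$, which has Euclidean norm at most $1$. Take a complete binary tree with $Q$ leaves. Its depth is at most $\ell$. The classes are routed from the root to the leaves, one at a time, and the leaves form the partition.

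Let $\kappa=8\ell^3$. Each internal node stores a vector $s$, initially zero. Suppose that a class with vector $v$ arrives. If $|\langle s,v\rangle|>4\ell^2$, the node \emph{fails}, and uses fair signs from then on. A node that has not failed draws $\varepsilon\in\{-1,1\}$ with mean $-\langle s,v\rangle/\kappa$. In either case it adds $\varepsilon v$ to $s$, and sends the class left or right according to $\varepsilon$.

Each direction has probability $\frac12(1+\eta)$ with $|\eta|\le\frac1{2\ell}$. Since $(1-\frac1{2\ell})^\ell\ge\frac12$ and $(1+\frac1{2\ell})^\ell\le2$, the first property follows. If $\caC=\varnothing$, all signs are fair. The probabilities are dyadic rationals with $O(\ell)$ bits, so they can be sampled exactly. The time bound follows by working only with the nonzero coordinates of each $v_i$.

For the second property, fix a node and condition on the signs drawn by its ancestors. This fixes the sequence of vectors that arrive at the node. Let $s_j$ be its vector after $j$ steps, and let $I_j$ indicate that it has not failed in these steps. We claim that for all vectors $u$,
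\[
\Ex\bigl[I_j\,e^{\langle s_j,u\rangle}\bigr]\le e^{\kappa\|u\|^2/2}.
\]
This is clear for $j=0$. Let $v$ be the $j$-th vector and $\alpha=\langle v,u\rangle$. The indicator $I_j$ is determined before the $j$-th sign is drawn, and $I_j\le I_{j-1}$. Hoeffding's lemma and induction give
\begin{align*}
\Ex\bigl[I_j\,e^{\langle s_j,u\rangle}\bigr]
&\le e^{\alpha^2/2}\,\Ex\bigl[I_{j-1}\,e^{\langle s_{j-1},\,u-\alpha v/\kappa\rangle}\bigr]\\
&\le\exp\Bigl(\frac{\alpha^2}2+\frac{\kappa\|u\|^2}2-\alpha^2+\frac{\alpha^2}{2\kappa}\Bigr)\le e^{\kappa\|u\|^2/2}.
\end{align*}
So for $\|u\|\le1$, the probability that $I_j=1$ and $|\langle s_j,u\rangle|>4\ell^2$ is at most $2e^{-16\ell^4/(2\kappa)}=2e^{-\ell}$.

Apply this with $u$ equal to the next vector at each step, and with $u$ equal to each coordinate vector at the end. Except with negligible probability, no node fails and all final coordinates have absolute value at most $4\ell^2$. For every $z\in\caC$, the sum at each child then differs from half the sum at its parent by at most $2\ell^2w\sqrt m$. Earlier deviations are halved at each level, so they total at most $4\ell^2w\sqrt m$ at a leaf. \qed

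\subsection{Proof of Lemma~\ref{lem:store}}

Represent a base by a complete binary tree whose leaves hold its entries. Store equal subtrees only once, using a search tree indexed by pairs of children. Changing an entry creates $O(\log w)$ nodes, and reading an entry follows one path. To compare two bases, descend only into pairs of distinct subtrees, and stop after $K+1$ differences. This gives the first two operations.

For the third, also record the base from which each base was obtained, together with the list of changes. Process all bases created so far, in order of creation. The zero assignment has sum and cost zero on every set. For any other base, copy the $\tO(h)$ sums and costs of its predecessor, and apply the changes.

The list of phase $h'\ge h$ has $\tO(w^2/h')$ bases, each with $\tO(h')$ changes. It therefore takes $\tO(w^2)$ time, and there are at most $\ell$ such lists. \qed

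\subsection{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:profit}}\label{app:cor}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Subtract the smallest weight in each class from all its weights, and adjust $t$. Remove items heavier than $t$, so that $w=O(t+1)$. Keep only the best item of each weight in each class.

Compute the upper concave hull of the (weight, profit) points of each class, and sort all hull edges by nonincreasing slope. Start with the lightest selection and apply the edges in this order. Stop when the weight reaches $t$ or the edges run out. Every selection visited is greedy, with the slope of the preceding or next edge as its multiplier. Each step increases the weight by an integer between $1$ and $w$, so there are at most $t$ steps.

For $0\le j\le t/w$, call the first visited selection of weight at least $jw$, if there is one, a \emph{checkpoint}. Its weight is below $(j+1)w$. So every attainable weight up to $t$ is within $w$ of a checkpoint.

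For each nonzero shift $d$, maintain a search tree of the items that have shift $d$ relative to the current selection, ordered by lost profit. This is also their order by cost, for every multiplier. A step changes one class, and so causes $O(w)$ updates. At a checkpoint, read the $2w$ cheapest options of each shift and apply Theorem~\ref{thm:window}, with $\delta$ inverse polynomial in $N+t$. By Lemma~\ref{lem:kernel} and \eqref{eq:profit}, this gives the best profit for every weight within $w$ of the checkpoint. The total time is $\tO(N+tw+(1+t/w)w^2)=\tO(N+tw)$.

For the convolution, make one class for each sequence, with the indices as weights and the negated values as profits. Then $N$ and $t$ are at most $kw$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profit}]
Handle the two trivial cases as in the proof of Theorem~\ref{thm:main}, and take $g,g'$ from Lemma~\ref{lem:greedy}. Every feasible selection $x$ satisfies
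\[
\pr(x)\le\pr(g')+\lambda\bigl(\wt(x)-\wt(g')\bigr)\le\pr(g')\le\pr(g)+p.
\]
So the optimal profit lies in $[\pr(g),\pr(g)+p]$, and we find it by binary search.

To test a value $u$, we minimize the weight subject to the profit being at least $u$. This is an MCKP instance with the negated profits as weights, the negated weights as profits, and capacity $-u$. Its within-class weight range is $p$. We apply Theorem~\ref{thm:main} to $O(\log(p+2))$ such instances, each with error probability a small constant times $1/\log(p+2)$.
\end{proof}

\end{document}
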